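\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\makeatletter\@addtoreset{equation}{section} \makeatother

\title{Dynamic delta-invariants of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{The ground field is $\mathbb{C}$, and all boundaries have rational coefficients.}

\begin{document}

\begin{abstract}
For every simple normal crossing divisor in $\mathbb{P}^n$ with $n\leqslant 6$, we find all rational cone angles for which $\mathbb{P}^n$ has a positive K\"ahler--Einstein metric with edge singularities along this divisor. The answer is given by one linear inequality for each component, as in the theorem of Troyanov, Luo and Tian on the sphere. We prove the same criterion in every dimension for an explicit range of angles. In both cases, we compute the $\delta$-invariants of all K-unstable pairs.
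\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $X$ be a smooth projective variety, let $D_1+\cdots+D_m$ be a simple normal crossing divisor on $X$ with $m\geqslant 1$ irreducible components, and let $\beta_1,\ldots,\beta_m$ be rational numbers in $(0,1)$. Put $\Delta=\sum(1-\beta_i)D_i$, and assume that $-(K_X+\Delta)$ is ample. The $\delta$-invariant of this log Fano pair is
$$
\delta(X,\Delta)=\inf_{v}\frac{A_X(v)-v(\Delta)}{S\big(-K_X-\Delta;v\big)},
$$
see \cite{FO,BJ}. Here $v=\mathrm{ord}_E$ runs through all divisorial valuations of $X$, the number $A_X(v)$ is the log discrepancy, and $S(L;v)=\frac{1}{\mathrm{vol}(L)}\int_0^\infty\mathrm{vol}(L-tE)\,dt$. The pair $(X,\Delta)$ is K-semistable if and only if $\delta(X,\Delta)\geqslant 1$. The link with differential geometry is given by

\begin{theorem}[{\cite{Berman}, \cite{GP}, \cite[Theorem~1.6]{LXZ}}]
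\label{theorem:YTD}
The variety $X$ has a K\"ahler--Einstein metric with edge singularities of angle $2\pi\beta_i$ along each $D_i$ if and only if $(X,\Delta)$ is K-polystable.
\end{theorem}

This theorem does not tell us which angles occur. For one smooth anticanonical divisor, the question was raised by Donaldson \cite{Donaldson}, and Cheltsov and Martinez-Garcia \cite{CMG} used $\alpha$-invariants to find intervals of such angles on del Pezzo surfaces. For reducible boundaries, it was taken up by Cheltsov and Rubinstein \cite{CR}.

From now on, we let $X=\mathbb{P}^n$. Denote by $d_i$ the degree of the hypersurface $D_i$, and put
$$
\kappa=1-\frac{1}{n+1}\sum_{i=1}^m(1-\beta_i)d_i.
$$
Then $K_{\mathbb{P}^n}+\Delta\sim_{\mathbb{Q}}\kappa K_{\mathbb{P}^n}$ and $0<\kappa<1$. For $n=1$, the answer is classical.

\begin{theorem}[{\cite{Troyanov,LT}}]
\label{theorem:Troyanov}
Suppose that $n=1$ and $m\geqslant 3$. Then the metric in Theorem~\ref{theorem:YTD} exists if and only if $\beta_i>\kappa$ for every $i$.
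\end{theorem}

Fujita \cite{Fujita} extended this result to hyperplane arrangements of any dimension. A component of higher degree imposes a weaker restriction on its angle.

\begin{example}[{\cite{LiSun}}]
\label{example:conic}
If $n=2$, $m=1$ and $D_1$ is a conic, then the metric exists if and only if $\beta_1>\frac{1}{4}$. This inequality is equivalent to $2\beta_1>\kappa$.
\end{example}

Zhou \cite{Zhou} showed that the inequalities $d_i\beta_i\geqslant\kappa$ characterize K-semistability, \emph{provided that} all Fano varieties among the intersections of the $D_i$ are K-semistable. It is conjectured that this holds for every smooth Fano complete intersection (see \cite{CDG}). However, the conjecture has been established only in special cases, even for Fano index one (see \cite{AZ,AZ2,Hu,LiuXu}). We will use the following cases.

\begin{theorem}
\label{theorem:known}
The following Fano varieties are K-semistable:
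\begin{enumerate}
\item smooth quadrics, and smooth intersections of two quadrics \cite{AGP},
\item smooth cubic and quartic hypersurfaces (see \cite{Liu}, \cite{LiuXu} and references therein),
\item general complete intersections of any multidegree \cite{CDG}.
\end{enumerate}
\end{theorem}

In this paper, we study the optimal degeneration of the pair $(\mathbb{P}^n,\Delta)$ directly, and we prove

\begin{theorem}
\label{theorem:main}
Suppose that $n\geqslant 2$, and at least one of the following conditions holds:
\begin{enumerate}[(A)]
\item $n\leqslant 6$,
\item $\sum_{i\in J}(\kappa-\beta_i)<1-\kappa$ for every subset $J\subset\{1,\ldots,m\}$ with $|J|\leqslant n$,
\item the hypersurfaces $D_1,\ldots,D_m$ are general.
\end{enumerate}
Then
\begin{equation}
\label{equation:delta}
\min\big\{1,\delta(\mathbb{P}^n,\Delta)\big\}=\min\Big\{1,\frac{d_1\beta_1}{\kappa},\ldots,\frac{d_m\beta_m}{\kappa}\Big\}.
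\end{equation}
Moreover, $\mathbb{P}^n$ has a K\"ahler--Einstein metric with edge singularities of angle $2\pi\beta_i$ along each $D_i$ if and only if either
$$
d_i\beta_i>\kappa\ \text{for every}\ i,
$$
or the $D_i$ are $n+1$ hyperplanes and all $\beta_i$ are equal.
\end{theorem}

The new cases are (A) and (B). In case (C), the description of K-semistable pairs already follows from \cite{Zhou} and \cite{CDG}. In case (B), the proof does not use Theorem~\ref{theorem:known}. Let us list some consequences, of which the last two hold in every dimension $n\geqslant 2$.

\begin{corollary}
\label{corollary:polytope}
Suppose that $2\leqslant n\leqslant 6$, and the $D_i$ are not $n+1$ hyperplanes. Then the angles for which the metric exists are the rational points of an open convex polytope that depends only on $n,d_1,\ldots,d_m$.
\end{corollary}

\begin{corollary}
\label{corollary:small}
If the degree of $-(K_{\mathbb{P}^n}+\Delta)$ is at most $1$, then both assertions of Theorem~\ref{theorem:main} hold.
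\end{corollary}

\begin{corollary}
\label{corollary:anticanonical}
Let $D$ be a simple normal crossing divisor in $|-K_{\mathbb{P}^n}|$, and let $\beta\in(0,1)$ be rational. Then $\mathbb{P}^n$ has a K\"ahler--Einstein metric with edge singularities of angle $2\pi\beta$ along $D$ if and only if either no component of $D$ is a hyperplane, or all of them are.
\end{corollary}

Indeed, condition (B) holds in Corollary~\ref{corollary:small} because $\kappa\leqslant\frac{1}{n+1}$, and it holds in Corollary~\ref{corollary:anticanonical} because $\kappa=\beta$.

\begin{remark}
\label{remark:open}
We expect that Theorem~\ref{theorem:main} holds without conditions (A), (B), (C), but we cannot prove this. The first case that remains open is a union of a quadric and a cubic in $\mathbb{P}^7$.
\end{remark}

Let us describe the idea of the proof. The partial derivatives of $\mathbb{C}[x_0,\ldots,x_n]$ induce commuting derivations of degree $-1$ on the graded ring of an optimal destabilizing valuation. Passing to leading terms of locally nilpotent derivations is a standard tool of affine geometry (see \cite{KML}). We use these derivations to construct new valuations of the optimal degeneration. Its K-semistability then forces the equation of some $D_i$ to split off as a free variable, and this gives $\delta(\mathbb{P}^n,\Delta)\geqslant\frac{d_i\beta_i}{\kappa}$.

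In Section~\ref{section:angles}, we reduce \eqref{equation:delta} to finitely many choices of angles. In Section~\ref{section:derivations}, we estimate the invariants of valuations that arise from derivations. Theorem~\ref{theorem:main} is deduced in Section~\ref{section:proof} from one lemma, which is proved in Section~\ref{section:lemma}.

\section{Extremal angles}
\label{section:angles}

The reduction in this section is due to Zhou \cite{Zhou}. We prove it in the form that we need. Let $H$ be a hyperplane in $\mathbb{P}^n$, where $n\geqslant 2$. For a divisorial valuation $v$, we write
$$
A(v)=A_{\mathbb{P}^n}(v),\qquad \sigma(v)=(n+1)S(H;v).
$$
Then $S(-K_{\mathbb{P}^n}-\Delta;v)=\kappa\sigma(v)$. We have $A(v)\geqslant\sigma(v)$, because $\mathbb{P}^n$ is K-semistable. Since $\sigma(\mathrm{ord}_{D_i})=\frac{1}{d_i}$, we get
\begin{equation}
\label{equation:upper}
\delta(\mathbb{P}^n,\Delta)\leqslant\frac{d_i\beta_i}{\kappa}\ \text{for every}\ i.
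\end{equation}

For a subset $J\subset\{1,\ldots,m\}$, put $r_J=n+1-\sum_{i\in J}d_i$. We say that $J$ is a \emph{Fano subset} if $r_J>0$ and $d_i\geqslant 2$ for some $i\in J$. In this case, $X_J=\bigcap_{i\in J}D_i$ is a smooth Fano variety of dimension $n-|J|\geqslant 1$, and $-K_{X_J}\sim r_JH|_{X_J}$. Let
$$
\kappa_J=\frac{r_J}{n+1-|J|},\qquad \Delta_J=\sum_{i\in J}\Big(1-\frac{\kappa_J}{d_i}\Big)D_i.
$$
Then $0<\kappa_J<1$ and $K_{\mathbb{P}^n}+\Delta_J\sim_{\mathbb{Q}}\kappa_JK_{\mathbb{P}^n}$.

\begin{definition}
\label{definition:good}
A Fano subset $J$ is \emph{good} if $A(v)-v(\Delta_J)\geqslant\kappa_J\sigma(v)$ for every divisorial valuation $v$ whose center is contained in $X_J$.
\end{definition}

\begin{lemma}
\label{lemma:vertices}
Suppose that all Fano subsets are good. Then \eqref{equation:delta} holds.
\end{lemma}

\begin{proof}
Fix a divisorial valuation $v$, and let $I$ be the set of all $i$ with $v(D_i)>0$. Then $|I|\leqslant n$. Consider the polytope of all $(c,\mu)\in\mathbb{R}^I\times\mathbb{R}$ such that
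$$
c_i\geqslant 0,\qquad d_i(1-c_i)\geqslant\mu,\qquad \mu\geqslant 0,\qquad (n+1)\mu+\sum_{i\in I}d_ic_i\leqslant n+1.
$$
It contains the point with $c_i=1-\beta_i$ and $\mu=\min\{\kappa,d_1\beta_1,\ldots,d_m\beta_m\}$. By \eqref{equation:upper}, it is enough to show that the affine function
$$
A(v)-\sum_{i\in I}c_iv(D_i)-\mu\sigma(v)
$$
is non-negative at every vertex of this polytope.

If $\mu=0$, this holds because $(\mathbb{P}^n,\sum D_i)$ is log canonical. If $\mu=1$, then $c=0$, and we use $A(v)\geqslant\sigma(v)$. Suppose that $0<\mu<1$. For each $i$, at most one of the first two inequalities is an equality. At a vertex, at least $|I|+1$ of the inequalities are equalities. So the last inequality is an equality, and there is a subset $J\subset I$ such that $c_i=1-\frac{\mu}{d_i}$ for $i\in J$ and $c_i=0$ for $i\notin J$. This gives $(n+1-|J|)\mu=r_J$. Hence $J$ is a Fano subset and $\mu=\kappa_J$. The center of $v$ is contained in $X_J$ and $J$ is good, so the function is non-negative at this vertex.
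\end{proof}

For a klt pair $(V,\Gamma)$, an ample divisor $L$ and a point $x\in V$, let $\delta_x(V,\Gamma;L)$ be the infimum of $\frac{A_V(v)-v(\Gamma)}{S(L;v)}$ over all divisorial valuations whose center contains $x$. The following is the adjunction inequality of Abban and Zhuang, in the case of a divisor proportional to the polarization.

\begin{theorem}[{\cite[\S3]{AZ}}]
\label{theorem:AZ}
Let $V$ be a smooth projective variety of dimension $q\geqslant 2$, let $L$ be an ample divisor on $V$, and let $D\in|dL|$ be smooth. Let $\Gamma$ be a divisor with coefficients in $[0,1)$ such that $D\not\subset\mathrm{Supp}(\Gamma)$ and $\Gamma+D$ has simple normal crossing support. Then
$$
\frac{\delta_x(V,\Gamma+cD;L)}{q+1}\geqslant\min\Big\{d(1-c),\ \frac{\delta_x(D,\Gamma|_D;L|_D)}{q}\Big\}
$$
for every $x\in D$ and every rational $c\in[0,1)$.
\end{theorem}

\begin{corollary}
\label{corollary:good}
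Let $J$ be a Fano subset. If $X_J$ is K-semistable, then $J$ is good.
\end{corollary}

\begin{proof}
Let $x$ be a point in $X_J$. Then $\delta_x(X_J,0;H|_{X_J})\geqslant r_J=\kappa_J(\dim X_J+1)$. Drop the equations of $X_J$ one at a time, and apply Theorem~\ref{theorem:AZ} with $d=d_i$ and $c=1-\frac{\kappa_J}{d_i}$ at each step. We get $\delta_x(\mathbb{P}^n,\Delta_J;H)\geqslant\kappa_J(n+1)$.
\end{proof}

\section{Inequalities for derivations}
\label{section:derivations}

Let $F$ be a finitely generated field over $\mathbb{C}$. In this section, a \emph{valuation} of $F$ is either the trivial valuation or a positive integer multiple of a divisorial one. The restriction of a valuation to a subfield is again of this kind.

Let $u$ be a valuation of $F$, and let $\mathcal{O}_u$ be its ring. The forms $\frac{dg}{g}$ with $g\in F^\times$ generate a free $\mathcal{O}_u$-module $\Lambda_u$, which spans $\Omega^1_{F/\mathbb{C}}$. For a non-zero rational $q$-form $\omega$, put
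$$
u(\omega)=\max\big\{u(g)\ \big\vert\ g\in F^\times\ \text{and}\ \omega\in g\cdot\textstyle\bigwedge^q\Lambda_u\big\}.
$$
This number has the following properties.
\begin{enumerate}[(i)]
\item One has $u(\omega\wedge\omega')\geqslant u(\omega)+u(\omega')$.
\item If $\widetilde{u}$ extends $u$ to a larger field, then $\widetilde{u}(\omega)\geqslant u(\omega)$.
\item Let $\rho$ be an integer, and let $\widetilde{u}$ be the valuation of $F(\tau_1,\ldots,\tau_k)$ that is given by $\widetilde{u}(\sum g_\alpha\tau^\alpha)=\min_\alpha(u(g_\alpha)-\rho|\alpha|)$. Then
$$
\widetilde{u}\Big(\sum_{I}\omega_I\wedge d\tau_I\Big)=\min_I\big(u(\omega_I)-\rho|I|\big)
$$
for forms $\omega_I$ defined over $F$.
\item If $Y$ is a normal projective $\mathbb{Q}$-Gorenstein model of $F$, and $\omega$ is a form of top degree, then $u(\omega)=A_Y(u)+u(\mathrm{div}_Y\omega)$.
\end{enumerate}
The first two properties follow from the definition. The third holds because $\Lambda_{\widetilde{u}}$ is generated by $\Lambda_u$ and the forms $\frac{d\tau_j}{\tau_j}$. The fourth is the definition of the log discrepancy.

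Now let $T=\bigoplus_{l\geqslant 0}T_l$ be a finitely generated normal graded domain with $\dim T_l=\binom{l+n}{n}$, and let $F$ be its field of fractions. Suppose that the canonical module of $T$ is generated by a homogeneous $(n+1)$-form $\Omega$. A valuation $u$ of $F$ is \emph{homogeneous} if $u(\sum g_l)=\min u(g_l)$ for $g_l\in T_l$. For such $u$, let $w_l(u)$ be the maximum of $\sum_{g\in\mathcal{B}}u(g)$ over all bases $\mathcal{B}$ of $T_l$. The maximum is attained on every basis compatible with the filtration defined by $u$. Put
$$
\sigma(u)=\lim_{l\to\infty}\frac{(n+1)w_l(u)}{l\dim T_l},
$$
where $l$ is sufficiently divisible. By \cite{BJ}, the limit exists, and it agrees with the notation of Section~\ref{section:angles} for valuations of $\mathbb{P}^n$. Note that
\begin{equation}
\label{equation:sum}
\sum_{i\geqslant 1}\dim T_{l-ie}\leqslant\frac{1}{e}\sum_{i\geqslant 1}\dim T_{l-i}=\frac{l\dim T_l}{e(n+1)}
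\end{equation}
for every positive integer $e$.

Let $\xi_1,\ldots,\xi_k$ be commuting homogeneous derivations of $T$ of negative degrees $-e_1,\ldots,-e_k$. They are locally nilpotent, so they define an embedding
$$
\phi=\exp\Big(\sum\tau_j\xi_j\Big)\colon T\to T[\tau_1,\ldots,\tau_k].
$$
The Lie derivative of $\Omega$ along $\xi_j$ is $\Omega$ times an element of $T$ of negative degree, so it is zero. Thus, the form $\Omega$ is invariant under the corresponding action of $\mathbb{G}_a^k$, which gives
\begin{equation}
\label{equation:pull-back}
\phi^*\Omega=\sum_{I\subset\{1,\ldots,k\}}\pm\,\iota_{\xi_I}\Omega\wedge d\tau_I.
\end{equation}
Here $\iota_{\xi_I}$ is the contraction with all $\xi_j$ for $j\in I$. For $g\in T$, denote by $\deg_\xi(g)$ the total degree of the polynomial $\phi(g)$ in $\tau_1,\ldots,\tau_k$.

\begin{lemma}
\label{lemma:degree}
Suppose that $\xi_1,\ldots,\xi_k$ are linearly independent over $F$. Then $u=-\deg_\xi$ defines a homogeneous valuation of $F$ such that
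$$
u(\Omega)\leqslant -k,\qquad \sigma(u)\geqslant-\sum_{j=1}^k\frac{1}{e_j}.
$$
\end{lemma}

\begin{proof}
We have $u=\widetilde{u}\circ\phi$, where $\widetilde{u}$ is obtained from the trivial valuation as in (iii), with $\rho=1$. The term of \eqref{equation:pull-back} with $|I|=k$ is not zero. So (ii) and (iii) give $u(\Omega)\leqslant-k$.

Order the exponents $\alpha\in\mathbb{Z}_{\geqslant 0}^k$ first by $|\alpha|$ and then lexicographically. For $g\neq 0$, let $\alpha(g)$ be the largest exponent such that $\xi^{\alpha}g\neq 0$. Then $\deg_\xi(g)=|\alpha(g)|$. Choose a basis $\mathcal{B}$ of $T_l$ that is compatible with the filtration by $\alpha(g)$. Then the exponent of a linear combination of elements of $\mathcal{B}$ is the largest exponent of the elements that occur in it. Hence $\xi_j^i$ is injective on the span of all $g\in\mathcal{B}$ with $\alpha_j(g)\geqslant i$. So there are at most $\dim T_{l-ie_j}$ such elements, and
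$$
-w_l(u)=\sum_{j=1}^k\sum_{g\in\mathcal{B}}\alpha_j(g)\leqslant\sum_{j=1}^k\sum_{i\geqslant 1}\dim T_{l-ie_j}.
$$
It remains to apply \eqref{equation:sum}.
\end{proof}

\begin{lemma}
\label{lemma:translation}
Let $G$ be a $\mathbb{G}_m$-invariant prime divisor in $\mathrm{Spec}(T)$ on which a non-zero element $x\in T_1$ vanishes, and let $u=\mathrm{ord}_G$. Let $\eta$ be a homogeneous derivation of $T$ of degree $-1$, and let $\rho$ be an integer such that $u(\eta g)<\rho$ for some $g\in T$. Then the formula
$$
u^*(g)=\min_{i\geqslant 0}\big(u(\eta^ig)-i\rho\big)
$$
defines a homogeneous valuation of $F$, and there is an integer $\gamma\geqslant 0$ such that
$$
u^*(\Omega)\leqslant-\gamma\leqslant\sigma(u^*).
$$
\end{lemma}

\begin{proof}
Let $a$ be the minimum of $u(\eta g)-u(g)$ over all non-zero $g\in T$, and let it be attained at $g_0$. Then $-1\leqslant a<\rho$. Put $\gamma=\rho-a-1$.

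We have $u^*=\widetilde{u}\circ\exp(\tau\eta)$, where $\widetilde{u}$ is as in (iii). Since $u(\Omega)=1$ and
$$
\frac{dg_0}{g_0}\wedge\iota_\eta\Omega=\frac{\eta g_0}{g_0}\,\Omega,
$$
property (i) gives $u(\iota_\eta\Omega)\leqslant a+1$. So $u^*(\Omega)\leqslant a+1-\rho=-\gamma$ by (ii), (iii) and \eqref{equation:pull-back}.

Since $u\geqslant i$ on $x^iT_{l-i}$, we have $w_l(u)\geqslant\sum_{i\geqslant 1}\dim T_{l-i}$. Thus $\sigma(u)\geqslant 1$ by \eqref{equation:sum}. The inequality $u(\eta^ig)\geqslant u(g)+ia$ shows that
$$
u^*(g)\geqslant u(g)-(\gamma+1)\deg_\eta(g).
$$
Any two filtrations of $T_l$ have a common compatible basis. Sum the last inequality over a basis that is compatible with both $u$ and $\deg_\eta$. By Lemma~\ref{lemma:degree}, we get $\sigma(u^*)\geqslant\sigma(u)-(\gamma+1)\geqslant-\gamma$.
\end{proof}

\section{The proof}
\label{section:proof}

We return to the notation of Sections~\ref{section:intro} and \ref{section:angles}. The main step is

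\begin{lemma}
\label{lemma:main}
Suppose that $\sum_{i\in J}(\kappa-\beta_i)\leqslant 1-\kappa$ for every subset $J\subset\{1,\ldots,m\}$ with $|J|\leqslant n$. Then \eqref{equation:delta} holds.
\end{lemma}

\begin{proof}
This is done in Section~\ref{section:lemma}.
\end{proof}

\begin{corollary}
\label{corollary:index}
Every Fano subset $J$ with $r_J\leqslant 2$ is good.
\end{corollary}

\begin{proof}
For every positive integer $d$, one has $2(1-\frac{1}{d})\leqslant d-1$. Therefore,
$$
\sum_{i\in J}\Big(\kappa_J-\frac{\kappa_J}{d_i}\Big)\leqslant\frac{1}{n+1-|J|}\sum_{i\in J}(d_i-1)=1-\kappa_J,
$$
and all terms on the left are non-negative. By Lemma~\ref{lemma:main}, we have $\delta(\mathbb{P}^n,\Delta_J)\geqslant 1$.
\end{proof}

\begin{lemma}
\label{lemma:formula}
In the assumptions of Theorem~\ref{theorem:main}, the equality \eqref{equation:delta} holds.
\end{lemma}

\begin{proof}
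In case (B), we apply Lemma~\ref{lemma:main}. In the other two cases, it is enough to check that every Fano subset $J$ is good, by Lemma~\ref{lemma:vertices}. In case (C), this follows from Theorem~\ref{theorem:known}(3) and Corollary~\ref{corollary:good}.

Suppose that $n\leqslant 6$. By Corollary~\ref{corollary:index}, we may assume that $r_J\geqslant 3$. Then $\sum_{i\in J}d_i\leqslant 4$. So $X_J$ is a quadric, a cubic, a quartic, or an intersection of two quadrics in a linear subspace of $\mathbb{P}^n$. Hence $J$ is good by Theorem~\ref{theorem:known} and Corollary~\ref{corollary:good}.
\end{proof}

To pass from K-semistability to K-polystability, we need

\begin{theorem}[{\cite[Theorem~4.1]{BX}, \cite[Lemma~3.1]{LWX}}]
\label{theorem:special}
Let $(V,\Gamma)$ be a K-semistable log Fano pair, and let $v$ be a divisorial valuation such that $A_V(v)-v(\Gamma)=S(-K_V-\Gamma;v)$. Then the graded ring associated with $v$ is finitely generated, and $v$ defines a special test configuration whose central fiber is a K-semistable log Fano pair. The pair $(V,\Gamma)$ is K-polystable if and only if this central fiber is isomorphic to $(V,\Gamma)$ for every such $v$. In this case, every such $v$ is induced by a one-parameter subgroup of $\mathrm{Aut}(V,\Gamma)$.
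\end{theorem}

Let $f_i$ be the form of degree $d_i$ that defines $D_i$.

\begin{lemma}
\label{lemma:interior}
In the assumptions of Theorem~\ref{theorem:main}, suppose that $d_i\beta_i>\kappa$ for every $i$. Then $(\mathbb{P}^n,\Delta)$ is K-polystable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:formula}, the pair is K-semistable, and it stays K-semistable after any small change of the angles. Let $v$ be as in Theorem~\ref{theorem:special}. The number $A(v)-v(\Delta)-\kappa\sigma(v)$ is an affine function of the angles. It is non-negative near the given point and vanishes at this point, so it is identically zero. This means that
$$
A(v)=\sigma(v),\qquad v(D_i)=\frac{d_i\sigma(v)}{n+1}\ \text{for every}\ i.
$$
Since $\mathbb{P}^n$ is K-polystable, the first equality shows that $v$ is induced by a one-parameter subgroup. So $v$ is monomial in some coordinates $x_0,\ldots,x_n$, and $\sigma(v)=\sum v(x_j)$. Let $\psi$ be the non-trivial one-parameter subgroup of $\mathrm{SL}_{n+1}$ that acts on $x_j$ with weight $(n+1)v(x_j)-\sigma(v)$. By the second equality, the lowest weight of a monomial in $f_i$ is zero. Hence $f_i$ has a non-zero limit $f_i^0$ under $\psi$, this limit is fixed by $\psi$, and the central fiber is $(\mathbb{P}^n,\sum(1-\beta_i)\{f_i^0=0\})$. We must show that it is isomorphic to $(\mathbb{P}^n,\Delta)$.

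Smooth hypersurfaces of degree at least $3$ are GIT stable \cite[Proposition~4.2]{MFK}. Thus, we have $d_i\leqslant 2$ for every $i$.

Suppose that all $d_i$ are $1$. The inequalities $\beta_i>\kappa$ say that $(n+1)(1-\beta_i)<\sum_j(1-\beta_j)$, so $m>n+1$. Then the $f_i$ span the space of linear forms. Therefore all weights of $\psi$ are non-negative, which is absurd.

Suppose that $f_1$ and $f_2$ are quadratic. Since $D_1$ and $D_2$ meet transversally, the discriminant of the pencil spanned by $f_1$ and $f_2$ has $n+1$ distinct roots. The discriminant is $\mathrm{SL}_{n+1}$-invariant, so the same holds for $f_1^0$ and $f_2^0$. Then the stabilizer of $(f_1^0,f_2^0)$ is finite, which is impossible because it contains $\psi$.

So we may assume that $f_1$ is quadratic and $f_2,\ldots,f_m$ are linear. The determinant of $f_1$ does not change in the limit. Neither does the Gram matrix of $f_2,\ldots,f_m$ with respect to the form dual to $f_1$. The normal crossing condition implies that all principal minors of this matrix of size at most $n$ are non-zero. If $m-1\geqslant n$, then $\psi$ fixes $n$ independent linear forms, so it is trivial. Thus $m-1<n$, and the Gram matrix is non-degenerate. By Witt's theorem, a linear change of coordinates takes $(f_1,\ldots,f_m)$ to $(f_1^0,\ldots,f_m^0)$.
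\end{proof}

\begin{lemma}
\label{lemma:boundary}
Suppose that $(\mathbb{P}^n,\Delta)$ is K-polystable and $d_1\beta_1\leqslant\kappa$. Then the $D_i$ are $n+1$ hyperplanes, and all $\beta_i$ are equal.
\end{lemma}

\begin{proof}
By \eqref{equation:upper}, we have $d_i\beta_i\geqslant\kappa$ for every $i$, with equality for $i=1$. By Theorem~\ref{theorem:special}, the valuation $\mathrm{ord}_{D_1}$ is induced by a one-parameter subgroup of $\mathrm{Aut}(\mathbb{P}^n,\Delta)$. This subgroup fixes $D_1$ pointwise. So $D_1$ is a hyperplane, and the only other fixed point is a point $O\notin D_1$. Every other $D_i$ is invariant, so it is a cone with vertex $O$. Being smooth, it is a hyperplane through $O$. Hence $m\leqslant n+1$. Now the inequalities $(n+1)(1-\beta_i)\leqslant\sum_j(1-\beta_j)$ imply that $m=n+1$ and all $\beta_i$ are equal.
\end{proof}

If the $D_i$ are the $n+1$ coordinate hyperplanes and all $\beta_i$ equal $\beta$, then the required metric is $\sqrt{-1}\,\partial\bar{\partial}\log\sum|x_j|^{2\beta}$. Thus, Theorem~\ref{theorem:main} follows from Theorem~\ref{theorem:YTD} and Lemmas~\ref{lemma:formula}, \ref{lemma:interior} and \ref{lemma:boundary}. It remains to prove Lemma~\ref{lemma:main}.

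\section{The proof of Lemma~\ref{lemma:main}}
\label{section:lemma}

Suppose that the assertion of Lemma~\ref{lemma:main} fails. Put $\lambda=\kappa\,\delta(\mathbb{P}^n,\Delta)$. By \eqref{equation:upper}, we have
\begin{equation}
\label{equation:assumption}
0<\lambda<\kappa\quad\text{and}\quad\lambda<d_i\beta_i\ \text{for every}\ i.
\end{equation}
In particular, $\delta(\mathbb{P}^n,\Delta)<1$. So we can use

\begin{theorem}[{\cite[Theorems~1.2 and 1.8]{LXZ}}]
\label{theorem:LXZ}
Let $(V,\Gamma)$ be a log Fano pair with $\delta=\delta(V,\Gamma)<1$. Then $\delta$ is rational, and it is computed by a divisorial valuation. Moreover, there is an effective divisor $B\sim_{\mathbb{Q}}-(1-\delta)(K_V+\Gamma)$ such that $(V,\Gamma+B)$ is a K-semistable log Fano pair.
\end{theorem}

Let $v$ and $B$ be the valuation and the divisor that this theorem gives for $(\mathbb{P}^n,\Delta)$. Write $B=c_0\{f_0=0\}$, where $c_0>0$ and $f_0$ is a form of degree $d_0>0$. Put $c_i=1-\beta_i$ for $i\geqslant 1$. Then
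\begin{equation}
\label{equation:degrees}
n+1-\sum_{i=0}^mc_id_i=\lambda(n+1).
\end{equation}
We have $A(v)-v(\Delta)=\lambda\sigma(v)$, and $(\mathbb{P}^n,\Delta+B)$ is K-semistable. Hence $v(B)=0$, and Theorem~\ref{theorem:special} applies to $(\mathbb{P}^n,\Delta+B)$ and $v$.

Let $R=\mathbb{C}[x_0,\ldots,x_n]$. For a form $g\in R_l$, denote by $v(g)$ the value of $v$ on the divisor $\{g=0\}$. Let $T=\mathrm{gr}_vR$. This is a finitely generated domain, which is graded by degree and by the value of $v$. We call the latter the \emph{weight}. All weights are non-negative. The subring $T^0$ of elements of weight zero is the homogeneous coordinate ring of the center $Z\subset\mathbb{P}^n$ of $v$. Let $F$ be the field of fractions of $T$, and let $t_i\in T$ be the leading term of $f_i$. Note that $t_0\in T^0$.

\begin{lemma}
\label{lemma:cone}
The ring $T$, graded by degree, satisfies the assumptions of Section~\ref{section:derivations}. For every homogeneous valuation $u$ of $F$, one has
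\begin{equation}
\label{equation:semistable}
u(\Omega)-\sum_{i=0}^mc_iu(t_i)\geqslant\lambda\sigma(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{R}\subset R[s,s^{-1}]$ be the Rees algebra, which is spanned by the elements $gs^{-j}$ with $v(g)\geqslant j$. Then $T=\mathcal{R}/(s)$. The test configuration defined by $v$ is $\mathcal{Y}=\mathrm{Proj}(\mathcal{R})$, and its central fiber is the K-semistable log Fano pair
$$
\Big(Y,\sum_{i=0}^mc_i\{t_i=0\}\Big),\qquad Y=\mathrm{Proj}(T).
$$
Choose the hyperplane $H$ so that $Z\not\subset H$. Then $\mathcal{R}$ is the section ring of the ample $\mathbb{Q}$-Cartier Weil divisor on $\mathcal{Y}$ that is the closure of $H\times\mathbb{G}_m$. Since $\mathcal{Y}$ with its boundary is a klt log Fano pair over $\mathbb{A}^1$, the cone $\mathrm{Spec}(\mathcal{R})$ with the induced boundary is klt. So $\mathcal{R}$ and $T$ are Cohen--Macaulay. The variety $\mathcal{Y}$ is smooth along the smooth locus of $Y$, so the punctured cone $\mathrm{Spec}(T)\setminus\{0\}$ is a $\mathbb{G}_m$-bundle over this locus. Thus $T$ is regular in codimension one, and hence normal.

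The divisor $\{s=0\}$ in $\mathrm{Spec}(\mathcal{R})$ is prime. So the form $dx_0\wedge\cdots\wedge dx_n\wedge ds$, multiplied by a suitable power of $s$, generates the canonical module of $\mathcal{R}$. By adjunction, the canonical module of $T$ has a generator $\Omega$ of degree $n+1$.

Let $u_0$ be the restriction of $u$ to $\mathbb{C}(Y)$, and fix a non-zero $x\in T_1$. Then $F=\mathbb{C}(Y)(x)$, and $u$ is obtained from $u_0$ as in property (iii) of Section~\ref{section:derivations}. There is a number $\epsilon$ such that $u(g)=u_0(\mathrm{div}_Yg)+\epsilon l$ for every $g\in T_l$. We have $\Omega=x^{n+1}\omega\wedge\frac{dx}{x}$, where $\omega$ is a rational $n$-form on $Y$ with $\mathrm{div}_Y\omega=-(n+1)\mathrm{div}_Yx$. By (iii) and (iv), we get
$$
u(\Omega)=A_Y(u_0)+(n+1)\epsilon,\qquad \sigma(u)=(n+1)S\big(\mathcal{O}_Y(1);u_0\big)+(n+1)\epsilon.
$$
By \eqref{equation:degrees}, the terms with $\epsilon$ cancel in \eqref{equation:semistable}. What remains is the valuative inequality for $u_0$, which holds because the central fiber is K-semistable.
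\end{proof}

Let $b$ be the maximum of $v(g)-v(\frac{\partial g}{\partial x_j})$ over all non-zero forms $g$ and all $j$. This maximum exists. Indeed, lift finitely many bihomogeneous generators of $T$ to forms in $R$. Every form $g$ is a polynomial in these lifts such that $v\geqslant v(g)$ on each of its monomials. By the Leibniz rule, the maximum is attained on one of the lifts. Taking a form $g$ of the smallest degree with $v(g)>0$, we see that $b>0$.

Each $\frac{\partial}{\partial x_j}$ induces a derivation $\xi_j$ of $T$ of degree $-1$ and weight $-b$. The derivations $\xi_0,\ldots,\xi_n$ commute, and they are not all zero. Let $k\geqslant 1$ be the dimension of their span over $F$. They annihilate every element of weight less than $b$. In particular, they annihilate $T^0$.

Let $i\geqslant 1$. Since $D_i$ is smooth, some partial derivative of $f_i$ does not vanish on $Z$. So $v(f_i)\leqslant b$. Put
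$$
J=\big\{i\ \big\vert\ v(f_i)=b\big\}\subset\{1,\ldots,m\}.
$$
If $i\notin J$, then $\xi_j(t_i)=0$ for every $j$. If $i\in J$, then $Z\subset D_i$, and
$$
h_{ij}=\xi_j(t_i)=\frac{\partial f_i}{\partial x_j}\Big|_Z
$$
is an element of $T^0$ of degree $d_i-1$. By the normal crossing condition, we have $|J|\leqslant n$, and the matrix $(h_{ij})$ has rank $|J|$ at \emph{every} point of $Z$. In particular, $k\geqslant|J|$.

\begin{lemma}
\label{lemma:rank}
One has $k=|J|$.
\end{lemma}

\begin{proof}
Choose $k$ derivations among the $\xi_j$ that are linearly independent over $F$, and let $u$ be the valuation from Lemma~\ref{lemma:degree}. Then $u(t_i)\geqslant-1$ for $i\in J$, and $u(t_i)=0$ for $i\notin J$. So \eqref{equation:semistable} gives $-k+\sum_{i\in J}(1-\beta_i)\geqslant-\lambda k$. Therefore,
$$
(1-\lambda)\big(k-|J|\big)\leqslant\sum_{i\in J}(\lambda-\beta_i)\leqslant\sum_{i\in J}(\kappa-\beta_i)\leqslant 1-\kappa<1-\lambda.\qedhere
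$$
\end{proof}

This is the only place where the assumption on the angles is used. By Lemma~\ref{lemma:rank}, the set $J$ is not empty, and the $F$-span of the $\xi_j$ has a unique basis $(\theta_i)_{i\in J}$ such that $\theta_i(t_i)=1$ and $\theta_i(t_{i'})=0$ for $i'\neq i$. We have
$$
\xi_j=\sum_{i\in J}h_{ij}\theta_i.
$$
Each $\theta_i$ is a derivation of $F$ that is homogeneous of degree $-d_i$ and annihilates $T^0$.

\begin{lemma}
\label{lemma:regular}
One has $\theta_i(T)\subset T$ for every $i\in J$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $p\in J$. Choose $p$ so that $d=d_p$ is as small as possible. Since $T$ is normal, there are a prime divisor $G\subset\mathrm{Spec}(T)$ and a homogeneous element $g\in T$ such that $u(\theta_pg)<0$, where $u=\mathrm{ord}_G$. The divisor $G$ is $\mathbb{G}_m$-invariant, because $\theta_pg$ is homogeneous. By the choice of $p$, each
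$$
\eta_j=\xi_j-\sum_{i\in J,\ d_i<d}h_{ij}\theta_i=\sum_{i\in J,\ d_i\geqslant d}h_{ij}\theta_i
$$
is a derivation of $T$ of degree $-1$.

Among the non-zero elements of degree $1$ in $T^0$, choose $x$ with the smallest value $\mu=u(x)$. Since $T^0$ is generated in degree $1$, we have
\begin{equation}
\label{equation:order}
u(h)\geqslant\mu\deg(h)\ \text{for every homogeneous}\ h\in T^0.
\end{equation}
Let $\zeta$ be the generic point of the center on $Z$ of the restriction of $u$ to $\mathbb{C}(Z)$. Then $x$ does not vanish at $\zeta$, and $\mathcal{O}_{Z,\zeta}\subset\mathcal{O}_u$. The matrix $(h_{ij}/x^{d_i-1})$ has rank $|J|$ at $\zeta$, so it has a right inverse over $\mathcal{O}_{Z,\zeta}$. Thus, there are $\varphi_0,\ldots,\varphi_n\in\mathcal{O}_u$ such that
$$
\sum_{j=0}^n\varphi_j\eta_j=x^{d-1}\theta_p.
$$
Put $\rho=(d-1)\mu$. Applying both sides to $g$, we see that $u(\eta_jg)<\rho$ for some $j$. Put $\eta=\eta_j$. Since $\eta g\in T$, we get $\mu>0$, so $x$ vanishes on $G$.

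Let $u^*$ and $\gamma$ be given by Lemma~\ref{lemma:translation}. For every $i$, either $\eta(t_i)=0$, or $\eta(t_i)=h_{ij}$ and $d_i\geqslant d$. In both cases, we have $\eta^2(t_i)=0$, and $u(\eta t_i)\geqslant\rho$ by \eqref{equation:order}. So $u^*(t_i)\geqslant 0$ for every $i$. Moreover, $t_0\in T^0$, so that
$$
u^*(t_0)=u(t_0)\geqslant\mu d_0>0.
$$
Now \eqref{equation:semistable} gives
$$
-\gamma>u^*(\Omega)-\sum_{i=0}^mc_iu^*(t_i)\geqslant\lambda\sigma(u^*)\geqslant-\lambda\gamma.
$$
This is impossible, because $\gamma\geqslant 0$ and $\lambda<1$.
\end{proof}

Take any $i\in J$. By Lemma~\ref{lemma:regular}, we can apply Lemma~\ref{lemma:degree} to the single derivation $\theta_i$. It gives a homogeneous valuation $u$ such that
$$
u(\Omega)\leqslant-1,\qquad \sigma(u)\geqslant-\frac{1}{d_i},\qquad u(t_i)=-1,
$$
and $u(t_{i'})=0$ for every $i'\neq i$. By \eqref{equation:semistable}, we get $-1+(1-\beta_i)\geqslant-\frac{\lambda}{d_i}$. Thus $\lambda\geqslant d_i\beta_i$, which contradicts \eqref{equation:assumption}. This proves Lemma~\ref{lemma:main}, and with it Theorem~\ref{theorem:main}.

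\end{document}
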